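\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\SU}{SU}
\newcommand{\M}{\mathbb{M}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Regular Types in Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

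The purpose of this paper is to establish:

\begin{theorem}\label{ThmA}
Let $T^+$ be a countable superstable theory all of whose regular types are locally modular. Then all regular types of every reduct of $T^+$ are locally modular.
\end{theorem}
\noindent This is the stable case, with $n=1$, of:
\begin{theorem}\label{ThmB}
Let $T^+$ be a countable supersimple theory, $T$ a reduct, and $n\geq 1$. If $T$ has an $n$-ample regular type, then so does $T^+$.
\end{theorem}

Results of this kind are known when $T^+$ is stable of finite Lascar rank. In that case one-basedness passes to reducts [P1, \S4.6], and so does CM-triviality, by a theorem of N\"ubling [N]. These properties are the negations of the first two steps in the ample hierarchy of Pillay [P2] and Evans [E1]. In infinite rank there are counterexamples. Hodges observed that the free pseudoplane is a reduct of a one-based $\omega$-stable theory (see [P1, \S4.6]), and Evans [E2] obtained some of Hrushovski's $\omega$-stable generic structures [H] as reducts of one-based stable theories. But the regular types of the free pseudoplane are locally modular, and the expansions of Evans are not superstable. This leaves the question of whether a reduct of a superstable theory can acquire new geometry on a regular type, and in particular whether Hrushovski's structures have one-based superstable expansions. We show that, for countable languages, the answer is no. The two examples show that Theorem \ref{ThmA} cannot be extended to stable theories, nor to one-basedness of the whole reduct.

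In finite rank one can argue as follows. Given a type $p$ of rank one in $T$, let $m$ be the largest rank of a completion of $p$ in $T^+$. A tuple of realizations of $p$ of dimension $k$ has rank at most $mk$ in $T^+$, and some conjugate of it attains this bound. On such tuples the two ranks are proportional, so that a configuration in $p$ is still a configuration of the same kind in $T^+$.

Two things go wrong in infinite rank. Since Lascar rank is not continuous, there need be no completion of largest rank. And when $p$ itself has infinite rank, dependence among its realizations is not algebraicity, so the expansion may give as much rank to a forking extension of $p$ as it gives to $p$.

Lange [L] meets the first difficulty in proving that a type of countable rank has a completion of at least the same rank. His remedy is to fix, inside $T$, a single chain of forking extensions running in the reverse of a well-order. That the chain survives in $T^+$ is then expressed by a partial type, whose finite parts can be satisfied one link at a time. We apply this idea to a chain of dependent triples $(w_{i-1},u_i,w_i)$ in $p$, where the $u_i$ have prescribed types in $T^+$. If $p$ were the generic type of a group, we would have $w_{i-1}=u_i+w_i$, and $w_0$ would play the part of the infinite sum $u_1+u_2+\cdots$. Such a sum is at least as large as each summand, which gives a maximum. The same sums remove the second difficulty, provided that we measure the size of a point of the geometry of $p$ and not that of an element representing it.

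The outcome is that the finite rank picture persists at a single level of the Cantor normal form. Write $\cl_\gamma(A)$ for the set of imaginaries of rank $<\omega^\gamma$ over $A$, and $d_\gamma(a/A)$ for the coefficient of $\omega^\gamma$ in a rank $\SU(a/A)<\omega^{\gamma+1}$. A superscript $+$ refers to $T^+$.

\begin{theorem}\label{ThmC}
Let $T^+$ be a countable supersimple theory, $T$ a reduct, and $p$ a non-trivial type of $T$ of rank $\omega^\gamma$ over $A=\acl(A)$. There are an ordinal $\alpha$ and an integer $m\geq1$ with the following property. For all $A_1\supseteq A$ and all realizations $a_1,\dots,a_r$ of $p$, there are a set $B$ and tuples $e_1,\dots,e_r$ in $(T^+)^{eq}$ such that, for all $I,J\subseteq\{1,\dots,r\}$:
\begin{enumerate}
\item $d^+_\alpha(e_I/B)=m\cdot d_\gamma(a_I/A_1)$;
\item if $\cl_\gamma(A_1a_I)\cap\cl_\gamma(A_1a_J)=\cl_\gamma(A_1a_{I\cap J})$, then $\cl^+_\alpha(Be_I)\cap\cl^+_\alpha(Be_J)=\cl^+_\alpha(Be_{I\cap J})$.
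\end{enumerate}
\end{theorem}

Sections \ref{Levels} and \ref{Regular} take place in a single theory and relate ampleness at a level to ampleness of regular types. This material is a version of results of Palac\'in and Wagner [PW], with proofs included to fit our definitions. The sums are constructed in Section \ref{Chains} and used in Section \ref{Codes}. There we also adapt Wagner's feeble elimination of ultraimaginaries [W2].

\section{Levels}\label{Levels}

In this section and the next, $T$ is any supersimple theory and we work in $T^{eq}$. Lower case letters denote finite tuples unless we say otherwise, and $a_{<i}$ is the tuple of terms preceding $a_i$ in a sequence. The following background can be found in [W1]; item 3 uses the elimination of hyperimaginaries from [BPW].

\begin{fact}\label{Basic}
\begin{enumerate}
\item $\SU(a/Ab)+\SU(b/A)\leq\SU(ab/A)\leq\SU(a/Ab)\oplus\SU(b/A)$. Every ordinal below $\SU(a/A)$ is the rank of an extension of $\tp(a/A)$.
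\item (Symmetry) If $\SU(a/A)\geq\SU(a/Ab)+\omega^\gamma$, then $\SU(b/A)\geq\SU(b/Aa)+\omega^\gamma$.
\item The independence theorem holds over algebraically closed sets. The canonical base $\Cb(a/B)$ of $\stp(a/B)$ is a subset of $\acl(B)$, is algebraic over any Morley sequence in $\stp(a/B)$, and contains a finite $c$ with $a\ind_cB$.
\item If $T$ is countable, the ranks of the types in any one sort are bounded by a countable ordinal (the $D$-rank of the sort).
\end{enumerate}
\end{fact}

Fix an ordinal $\gamma$. We put $\cl_\gamma(A)=\{b:\SU(b/A)<\omega^\gamma\}$, and $d_\gamma(a/A)=k$ when $\omega^\gamma\cdot k\leq\SU(a/A)<\omega^\gamma\cdot(k+1)$. If there is no such $k<\omega$, then $d_\gamma(a/A)=\infty$. We drop the subscript and call $d$ the \textit{dimension}. By the Lascar inequalities, $\cl$ is a closure operator,
\[d(ab/A)=d(a/Ab)+d(b/A),\]
and $d(a/A)$ depends only on $\cl(A)$ and $\cl(Aa)$. The sets $\cl(A)$ are not small, but a finite tuple attains its least rank over a finite subset, so independence and canonical bases over them make sense.

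We say that $a$ is \textit{free from} $B$ over $A$ if $d(a/AB)=d(a/A)<\infty$. By additivity, every tuple from $\cl(Aa)$ is then free from $B$ over $A$, and so $\cl(Aa)\cap\cl(AB)=\cl(A)$. Freeness is symmetric for tuples of finite dimension.

\begin{lemma}\label{CbLemma}
Let $A\subseteq B$ and suppose $\SU(a/A)<\SU(a/B)+\omega^\gamma$, as is the case if $a$ is free from $B$ over $A$. Then $\Cb(a/B)\subseteq\cl(A)$.
\end{lemma}
\begin{proof}
Let $c\in\Cb(a/B)$, and take a Morley sequence $a_1,\dots,a_k$ in $\stp(a/B)$ over which $c$ is algebraic. For each $i$,
\[\SU(a_i/Aa_{<i})<\SU(a/B)+\omega^\gamma\leq\SU(a_i/Aa_{<i}c)+\omega^\gamma.\]
By symmetry $\SU(c/Aa_{<i})<\SU(c/Aa_{\leq i})+\omega^\gamma$. Downward induction on $i$ gives $\SU(c/A)<\omega^\gamma$.
\end{proof}

\begin{lemma}\label{MeetLemma}
Let $A\subseteq B$, let $ab$ be free from $B$ over $A$, and put $Z=\cl(Aa)\cap\cl(Ab)$. Then $\cl(Ba)\cap\cl(Bb)=\cl(BZ)$.
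\end{lemma}
\begin{proof}
Take $g$ in the left side and $c\in B$ with $g\in\cl(Aca)\cap\cl(Acb)$. Then $b$ is free from $cg$ over $Aa$. By symmetry and Lemma \ref{CbLemma}, $\Cb(cg/Aab)\subseteq\cl(Aa)$. It is contained in $\cl(Ab)$ for the same reason. So there is $z\in Z$ with $cg\ind_zAab$, and $\SU(g/Acz)\leq\SU(g/Acab)<\omega^\gamma$. The other inclusion is clear.
\end{proof}

\begin{definition}\label{AmpleDef}
Tuples $a_0,\dots,a_n$ of finite dimension over $A$ form an \textit{$n$-ample configuration of level $\gamma$} over $A$ if:
\begin{enumerate}
\item $a_n$ is not free from $a_0$ over $A$;
\item $a_{i+1}$ is free from $a_{<i}$ over $Aa_i$, for $0<i<n$;
\item $\cl(Aa_{<i}a_i)\cap\cl(Aa_{<i}a_{i+1})=\cl(Aa_{<i})$, for $0\leq i<n$.
\end{enumerate}
If there is one, we say that $T$ is \textit{$n$-ample at level $\gamma$}.
\end{definition}

Replacing freeness by independence and $\cl$ by $\acl$, with no condition on dimension, gives the usual definition of an $n$-ample theory [E1]. In finite rank this is ampleness at level $0$. By Lemma \ref{MeetLemma}, a configuration over $A$ remains one over any $B\supseteq A$ from which it is free. We call this a \textit{free extension of the base}.

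\begin{lemma}\label{Tighten}
Let $(a_i)$ be an $n$-ample configuration of level $\gamma$ over $A$, and let $b_n\in\cl(Aa_n)$ not be free from $a_0$ over $A$. Then $b_n$ is the last term of such a configuration $(b_i)$ over $A$ in which each $b_i$, for $i<n$, is algebraic over a tuple of $A$-conjugates of $b_{i+1}$. Moreover $T$ is $n$-ample in the usual sense.
\end{lemma}
\begin{proof}
Put $C_i=\cl(Aa_{<i})$. Working downwards, choose $b_i\in\Cb(b_{i+1}/C_{i+1})$ with $b_{i+1}\ind_{b_i}C_{i+1}$. Condition 2 and Lemma \ref{CbLemma} show inductively that $b_i\in\cl(Aa_i)$. In particular $b_{\leq i}\subseteq C_{i+1}$, which gives condition 2 for $(b_i)$. By transitivity $b_n\ind_{b_0}C_1$, so $d(b_n/Ab_0)=d(b_n/Aa_0)<d(b_n/A)$, which is condition 1. The intersection in condition 3 for $(b_i)$ lies in $C_i$. This is enough when $i=0$. For $i>0$ we have $b_i\ind_{Ab_{<i}}C_i$, whence $\cl(Ab_{\leq i})\cap C_i=\cl(Ab_{<i})$.

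For the last claim, choose a small $A'$ with $A\subseteq A'\subseteq C_0$ and $b_0\ind_{A'}C_0$. Then $b_i\ind_{A'b_{<i}}C_i$ for all $i$, so $\acl(A'b_{\leq i})\cap C_i=\acl(A'b_{<i})$. The same three verifications now show that $(b_i)$ is $n$-ample over $A'$ in the usual sense.
\end{proof}

\section{Finding Regular Types}\label{Regular}

A type of rank $\omega^\gamma$ is regular, and every regular type is non-orthogonal to one of this form [W1]. From now on, a \textit{regular type} will mean a type $p$ of rank $\omega^\gamma$ over an algebraically closed set $A$. If $u\models p$ and $B\supseteq A$, then either $u\in\cl(B)$ or $u\ind_AB$. We call $p$ \textit{$n$-ample} if there is an $n$-ample configuration of level $\gamma$, over some superset of $A$, consisting of tuples of realizations of $p$.

The first lemma is proved by the argument of Buechler [B], in the form given in [L, Lemma 3.2].

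\begin{lemma}\label{Coord}
If $0<d(b/C)<\infty$, there are $c$ and $u$ such that $b$ is free from $c$ over $C$, $\SU(u/Cc)=\omega^\gamma$, and $u\in\cl(Ccb)$.
\end{lemma}
\begin{proof}
Choose $D\supseteq C$ with $d(b/D)=d(b/C)-1$, and $u\in\Cb(b/D)$ with $b\ind_uD$. By symmetry $\SU(u/C)\geq\omega^\gamma$, so there is $c$ with $\SU(u/Cc)=\omega^\gamma$. We may take $c\ind_{Cu}b$. If $u\ind_{Cc}b$, then $u\in\Cb(b/Ccu)\subseteq\acl(Cc)$, which is absurd. Hence $u\in\cl(Ccb)$, and $d(b/Cc)=d(b/Ccu)+1=d(b/C)$.
\end{proof}

\begin{lemma}\label{Span}
Let $p$ be regular over $A\subseteq B$, and let $b\in\cl(B\bar v)$ for a tuple $\bar v$ of realizations of $p$. Then $\cl(B\bar v_0b)=\cl(B\bar v)$ for some subtuple $\bar v_0$ with $\bar v_0\ind_ABb$.
\end{lemma}
\begin{proof}
Take $\bar v_0$ maximal such that $d(\bar v_0/Bb)$ is the length of $\bar v_0$.
\end{proof}

\begin{prop}\label{RegProp}
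$T$ is $n$-ample at level $\gamma$ if and only if some regular type of rank $\omega^\gamma$ is $n$-ample.
\end{prop}
\begin{proof}
Only the forward direction needs proof. Let $(a_i)$ be a configuration over $A$, and write $a=a_n$, $b=a_0$. We will make several free extensions of the base, keeping the name $A$.

First we find elements of rank at most $\omega^\gamma$ in $\cl(Aa)$ which together are not free from $b$. Among all $c$ such that $c\ind_{Ab}a$ and $a$ is free from $c$ over $A$, choose one with $d(b/Ac)$ least. This dimension is positive, since $a$ is not free from $b$. Lemma \ref{Coord}, applied over $Ac$, gives $c'$ and $u$, and we may take $c'u\ind_{Acb}a$. Then $ab$ is free from $c'$ over $Ac$, so we may absorb $c'$ into $c$. Now $cu\ind_{Ab}a$ and $d(b/Acu)<d(b/Ac)$. By minimality $a$ is not free from $cu$ over $A$, and so $u\in\cl(Aca)$.

Choose $f\in\Cb(cu/Aa)$ with $cu\ind_fAa$. Then $f$ is not free from $cu$ over $A$, and $f\ind_{Ab}cu$, so
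\[d(f/Ab)\leq d(f/Acu)<d(f/A).\]
Take a Morley sequence $(c_ju_j)_{j\leq k}$ in $\stp(cu/Aa)$ over which $f$ is algebraic, independent from the configuration over $Aa$. By symmetry and Lemma \ref{CbLemma}, $\Cb(c/Aa)\subseteq\cl(A)$. So $a$, and with it the whole configuration, is free from $\bar c$ over $A$. Replace $A$ by $\acl(A\bar c)$. Each $u_j$ now lies in $\cl(Aa)$ and has rank at most $\omega^\gamma$. The tuple $\bar u$ is not free from $b$, because $f\in\acl(A\bar u)$ is not.

Next we arrange that these elements have the same type. Pass to a minimal subtuple $u_1,\dots,u_r$ which is not free from $b$. It has dimension $r$ over $A$ and dimension $r-1$ over $Ab$, and its proper subtuples are free from $b$. So $p=\tp(u_1/A)$ is regular. For $j>1$, let $D_j$ consist of $b$ and the $u_l$ with $l\neq1,j$. Then $u_j\ind_AD_j$ and $\cl(AD_ju_j)=\cl(AD_ju_1)$. Successively choose $D_j'u_j'\equiv_{Au_j}D_ju_1$, with $D'_j$ independent over $Au_j$, and hence over $A$, from the configuration and the previous choices. After adding the $D_j'$ to the base, $b_n=(u_1,u_2',\dots,u_r')$ is a tuple of realizations of $p$ in $\cl(Aa)$ which is not free from $b$.

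Lemma \ref{Tighten} now gives a configuration $(b_i)$ whose terms are algebraic over realizations of $p$. For each $i$ in turn, choose a tuple $\bar v$ of realizations of $p$ with $b_i\in\cl(A\bar v)$, independent from the configuration over $Ab_i$. Add to the base the subtuple $\bar v_0$ from Lemma \ref{Span}, and replace $b_i$ by $\bar v$.
\end{proof}

\begin{remark}\label{StableRmk}
If $T$ is superstable, then $p$ is $1$-ample exactly when it is not locally modular. Recall from [P1, Chapter 7] that local modularity is an invariant of the non-orthogonality class, and is equivalent to modularity of the pregeometry of $p|M$ for any sufficiently saturated model $M$. A $1$-ample configuration violates modularity after a free extension of its base to such an $M$. Conversely, suppose $p$ is not $1$-ample and let $x,y$ be tuples of realizations of $p|M$. Choose $z$ with $\cl(Mz)=\cl(Mx)\cap\cl(My)$. Then $x$ is free from $y$ over $Mz$. Apply Lemma \ref{Span} to $z$ over a small subset of $M$ over which $xz$ is independent from $M$. By saturation and stationarity, $\bar v_0$ can be moved into $M$. So $\cl(Mz)$ is generated over $M$ by realizations of $p$, and modularity follows.
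\end{remark}

\begin{definition}
A \textit{triangle} for a regular type $p$ over $A$ is a tuple $(c,u,v,w)$, where $u,v,w$ realize $p$, such that any two of $u,v,w$, and also all three, have dimension $2$ over $Ac$. We call $p$ \textit{non-trivial} if it has a triangle.
\end{definition}

In a triangle, $c$ and any two of $u,v,w$ are independent over $A$, and the third lies in their closure.

\begin{lemma}\label{Nontrivial}
An $n$-ample regular type is non-trivial.
\end{lemma}
\begin{proof}
Take a configuration $(a_i)$ of realizations of $p$ over $A_1$. By condition 2, $a_0$ is free from $a_n$ over $A_1a_1$, so by condition 1 it is not free from $a_1$ over $A_1$. Thus a basis of $a_0$ and a basis of $a_1$ together contain a minimal dependent set. By condition 3 with $i=0$, this set has at least three members. Add all but three of them to the base, and reduce the base to $Ac$ by supersimplicity.
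\end{proof}

\section{Chains of Triangles}\label{Chains}

We now fix a countable supersimple theory $T^+$ and a reduct $T$, which is again supersimple. We work in a monster model $(\M^+)^{eq}$ of $(T^+)^{eq}$, containing the monster model $\M^{eq}$ of $T^{eq}$. Symbols without a superscript $+$ refer to $T$, and a set occurring in them stands for its intersection with $\M^{eq}$. We also fix a non-trivial regular type $p$ of $T$ over $A$, of rank $\omega^\gamma$, and a triangle $(c^*,u^*,v^*,w^*)$ for $p$. A small set is \textit{closed} if it contains $A$ and is algebraically closed in $(T^+)^{eq}$. A realization of $p$ outside $\cl(B)$ is a \textit{point over} $B$.

Independence can be moved in both directions between the two theories. The first direction is [A, Exercise 3.5], as used in [L, \S4].

\begin{fact}\label{Adler}
If $B$ is closed and $a\in\M^{eq}$, then $a\ind^+_BC$ implies $a\ind_B\acl^+(BC)$.
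\end{fact}

\begin{lemma}\label{Lift}
Let $q$ be a type of $T$, possibly in infinitely many variables, which does not fork over $B$. Then for any $C$, it has a realization $y$ with $y\ind^+_BC$.
\end{lemma}
\begin{proof}
A sequence indiscernible over $B$ in $T^+$ is indiscernible over $B$ in $T$. So $q$ does not divide over $B$ in $T^+$, and by simplicity it does not fork.
\end{proof}

The next lemma is our form of the compactness argument in [L, Proposition 2.1 and Theorem 4.1]. As there, the chain has no first link from which to begin a construction.

\begin{lemma}\label{Reverse}
Let $M$ be closed, and let $u_1,u_2,\ldots\in\M^{eq}$ be independent over $M$ in $T^+$. Let $y_0,y_1,\dots$ be possibly infinite tuples from $\M^{eq}$ such that $y_{\geq k}u_{>k}\ind_Mu_{\leq k}$ for all $k$. Then there is $\bar y'\equiv_{M\bar u}\bar y$ such that $y'_{\geq k}u_{>k}\ind^+_Mu_{\leq k}$ for all $k$.
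\end{lemma}
\begin{proof}
The requirements on $\bar y'$ form a partial type over $M\bar u$ in $T^+$. It consists of $\tp(\bar y/M\bar u)$ and, for each $k$, the negations of the formulas in the variables $y_{\geq k}$ which fork over $Mu_{>k}$ in $T^+$. A finite part involves only $y_0,\dots,y_N$ for some $N$, and we choose $y'_N,\dots,y'_0$ in this order.

Suppose $z=y'_{k+1}\dots y'_N$ has been chosen. Then $zu_{>k}\ind^+_Mu_{\leq k}$, by the previous step and the independence of the $u_i$. By hypothesis, the type in $T$ which $y'_k$ must have over $M\bar uz$ does not fork over $Mu_{>k}z$. Lemma \ref{Lift} gives a realization with $y'_k\ind^+_{Mu_{>k}z}u_{\leq k}$, and transitivity completes the step.
\end{proof}

\begin{prop}\label{SumProp}
Let $u_1,u_2,\dots$ be points over a closed set $M$, independent over $M$ in $T^+$. There are a closed $B\supseteq M$ and realizations $w_0,w_1,\dots$ of $p$ such that for all $k\geq1$:
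\begin{enumerate}
\item $Bw_k\ind^+_Mu_1\dots u_k$;
\item each of $w_0,u_1,\dots,u_k$ lies in the closure $\cl$ of the others together with $Bw_k$.
\end{enumerate}
\end{prop}
\begin{proof}
We first build the chain in $T$. By Fact \ref{Adler}, $u_k\ind_AMu_{<k}$ for all $k$. Start with a point $w_0$ over $M$. We choose $c_k,u_k',w_k$ so that
\[u'_{\leq k}\equiv_Mu_{\leq k},\qquad c_ku_k'w_kw_{k-1}\equiv_Ac^*u^*v^*w^*,\qquad w_k\ind_AMc_{\leq k}u'_{\leq k}.\]
Since $w_{k-1}\ind_AMu'_{<k}$, the independence theorem over $A$ gives $u'_k$ with $u'_{\leq k}\equiv_Mu_{\leq k}$ and $u'_kw_{k-1}\equiv_Au^*w^*$, independent over $A$ from $M$ and all earlier choices. Complete the triangle by $c_kw_k$, independently from everything so far over $Au'_kw_{k-1}$. The block $c_ku'_kw_k$ is then independent from $M$ and the earlier choices over $Aw_{k-1}$. Hence it is independent from $Mc_{<k}u'_{<k}$ over $A$. Its three members are independent over $A$, so the last requirement holds.

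Applying an automorphism of $\M^{eq}$ over $M$, we may assume that $u'_k=u_k$ for all $k$. The blocks with index greater than $k$ are independent from $Mc_{\leq k}u_{\leq k}$ over $Aw_k$. So these blocks together with $w_k$ are independent from $Mc_{\leq k}u_{\leq k}$ over $A$. Also $c_{\leq k}\ind_Mu_{\leq k}$. Thus Lemma \ref{Reverse} applies with $y_k=(\bar c,w_k)$, where $\bar c$ is the whole sequence $(c_i)$. Replace $\bar c\bar w$ by the conjugate it provides, and put $B=\acl^+(M\bar c)$. This gives 1.

For 2, the triangles show that $w_{i-1}\in\cl(Bw_0u_{<i})$ and $w_i\in\cl(Bw_ku_{i+1}\dots u_k)$ for $i\leq k$. The latter with $i=0$ deals with $w_0$, and $u_i\in\cl(Bw_{i-1}w_i)$ deals with $u_i$.
\end{proof}

\section{Coding Points}\label{Codes}

For $B$ closed and $u\models p$, write $[u]_B=\cl(Bu)$. This is in general not an imaginary element, so we have to say what it means to name it.

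\begin{definition}
A set $C\supseteq B$ \textit{fixes} $[u]_B$ if every automorphism of $(\M^+)^{eq}$ which is the identity on $\acl^+(C)$ maps $[u]_B$ onto itself. We let $\rho(u/B)$ be the least value of $\SU^+(e/B')$, where $B'\supseteq B$ is closed, $u\ind^+_BB'$, and $e$ is a finite tuple from $(\M^+)^{eq}$ such that $B'e$ fixes $[u]_{B'}$.
\end{definition}

Taking $e=u$ shows that $\rho(u/B)\leq\SU^+(u/B)$. If $C$ fixes $[u]_B$ and $B'\supseteq B$ is closed, then $CB'$ fixes $[u]_{B'}$.

\begin{lemma}\label{RhoLemma}
Let $B\subseteq B'$ be closed and let $u,v\models p$.
\begin{enumerate}
\item $\rho(u/B')\leq\rho(u/B)$, with equality if $u\ind^+_BB'$.
\item If $[u]_B=[v]_B$, then $\rho(u/B)=\rho(v/B)$.
\item $\rho(u/B)>0$ if and only if $u$ is a point over $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(B_1,e)$ witness the value of $\rho(u/B)$. Moving it over $Bu$, we may assume that $B_1\ind^+_BB'uv$. Then $(\acl^+(B_1B'),e)$ is a candidate for $\rho(u/B')$, which gives the inequality in 1. If $u\ind^+_BB'$, every candidate over $B'$ is one over $B$, so we have equality. Under the hypothesis of 2, $(B_1,e)$ is a candidate for $\rho(v/B)$, and the roles of $u$ and $v$ are symmetric.

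If $u\in\cl(B)$, then $B$ fixes $[u]_B$. Otherwise $u$ is a point over $B_1$ by Fact \ref{Adler}. By the same fact, an independent conjugate of $u$ over $B_1$ in $T^+$ lies outside $[u]_{B_1}$. So $B_1$ does not fix $[u]_{B_1}$, and $e\notin B_1$.
\end{proof}

Here is the first use of the chain.

\begin{prop}\label{MaxProp}
As $B$ ranges over closed sets and $u$ over realizations of $p$, the ordinal $\rho(u/B)$ attains a maximum.
\end{prop}
\begin{proof}
By Fact \ref{Basic}(4) the set of values is countable. Choose points $u_k$ over closed sets $B_k$, for $k\geq1$, such that every nonzero value occurs among the $\rho(u_k/B_k)$. Let $M=\acl^+(\bigcup_kB_k)$. Passing to nonforking extensions in $T^+$, we may assume that the $u_k$ are independent over $M$ and that $\rho(u_k/M)=\rho(u_k/B_k)$. Take $B$ and the $w_k$ from Proposition \ref{SumProp}, and put $D_k=\acl^+(Bw_ku_{<k})$. Then $u_k\ind^+_MD_k$ and $[w_0]_{D_k}=[u_k]_{D_k}$. By Lemma \ref{RhoLemma},
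\[\rho(w_0/B)\geq\rho(w_0/D_k)=\rho(u_k/D_k)=\rho(u_k/M)\]
for every $k$.
\end{proof}

Let $\omega^\alpha\cdot m$ be the leading term of the Cantor normal form of this maximum. These are the $\alpha$ and $m$ of Theorem \ref{ThmC}. From now on $\cl^+$ and $d^+$ mean $\cl^+_\alpha$ and $d^+_\alpha$, while $\cl$ and $d$ remain at level $\gamma$. Let $h(u/B)\leq m$ be the coefficient of $\omega^\alpha$ in $\rho(u/B)$.

\begin{definition}
A tuple $e$ is a \textit{code} for $u$ over a closed set $B$ if $Be$ fixes $[u]_B$ and $d^+(e/B)=h(u/B)$.
\end{definition}

Whenever $Bc$ fixes $[u]_B$, we have $d^+(c/B)\geq h(u/B)$. By Lemma \ref{RhoLemma}, a code over $B$ is therefore still a code over any closed $B'\supseteq B$ with $u\ind^+_BB'$. By the definition of $\rho$, finitely many realizations of $p$ can all be given codes after enlarging $B$, and the enlargement can be taken independent over $B$, in $T^+$, from any given set.

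The next two lemmas show that a code is determined up to $\cl^+$. They follow the feeble elimination of ultraimaginaries in [W2].

\begin{lemma}\label{Descent}
Let $B\subseteq C\subseteq C_1\cap C_2$ with $C_1\ind^+_CC_2$. If $C_1$ and $C_2$ both fix $X=[u]_B$, then so does $C$.
\end{lemma}
\begin{proof}
We may assume that all the sets are closed. Let $\sigma$ be an automorphism of $(\M^+)^{eq}$ over $C$, and suppose first that $\sigma C_2\ind^+_CC_2$. By the independence theorem, $\tp^+(C_1/C_2)$ and $\tp^+(\sigma C_1/\sigma C_2)$ have a common realization. So there are automorphisms $\tau_1$ over $C_2$ and $\tau_2$ over $\sigma C_2$ such that $\tau_1$ and $\tau_2\sigma$ agree on $C_1$. Since $C_1$ fixes $X$, we get $\tau_1X=\tau_2\sigma X$. Since $C_2$ fixes $X$, the left side is $X$ and the right side is $\sigma X$.

In general, choose $\sigma'$ over $C$ with $\sigma'C_2\ind^+_CC_2\,\sigma C_2$. The first case applies to both $\sigma'$ and $\sigma^{-1}\sigma'$.
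\end{proof}

\begin{lemma}\label{Hull}
If $e$ is a code for $u$ over $B$ and $C\supseteq B$ fixes $[u]_B$, then $e\in\cl^+(C)$.
\end{lemma}
\begin{proof}
Let $G$ be the group of automorphisms of $(\M^+)^{eq}$ over $B$ which preserve $X=[u]_B$. Choose $e'$ in the $G$-orbit of $e$ with $d^+(e'/Ce)$ as large as possible. The orbit contains a conjugate of $e'$ over $\acl^+(C)$ which is independent from $e$ over $C$. So maximality gives $d^+(e'/C)=d^+(e'/Ce)$. In the same way $d^+(e'/Be)=d^+(e'/Ce)$. By Lemma \ref{CbLemma} there is $c\in\cl^+(C)\cap\cl^+(Be)$, algebraic over $Ce$, with $e'\ind^+_{Bc}Ce$.

Both $Be'$ and $Ce$ fix $X$, so $Bc$ fixes $X$ by Lemma \ref{Descent}. Therefore $d^+(c/B)\geq d^+(e/B)$. As $c\in\cl^+(Be)$, this forces $e\in\cl^+(Bc)\subseteq\cl^+(C)$.
\end{proof}

Naming the points which span a closed set need not name the other points in it. The second use of the chain shows that it does so up to $\cl^+$, for otherwise a long sum would be too large.

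\begin{prop}\label{KeyProp}
Let $\bar v$ be a tuple of realizations of $p$, and let $u\models p$ lie in $\cl(B\bar v)$, where $B$ is closed. If $e$ is a code for $u$ over $B$, and $C\supseteq B$ fixes $[v]_B$ for every $v$ in $\bar v$, then $e\in\cl^+(C)$.
\end{prop}
\begin{proof}
Suppose that $d^+(e/C)\geq1$. Then $h(u/B)>0$, so $u$ is a point over $B$. Let $(C_i\bar v_iu_ie_i)_{i\geq1}$ be copies of $C\bar vue$, conjugate to it and independent over $B$ in $T^+$. Apply Proposition \ref{SumProp} to the $u_i$, obtaining $B'\supseteq B$ and the $w_k$. Put $N=m+1$; below, $i$ and $j$ range over $1,\dots,N$. Moving $B'w_0w_N$ over $Bu_1\dots u_N$, we may assume that $B'w_N$ is independent over $B$ from the first $N$ copies. After an independent enlargement of $B'$, we may also assume that $w_0$ has a code $f$ over $B'$. Each $e_i$ is a code for $u_i$ over $B'$.

We claim that
\[[u_i]_{B'}=\cl(B'\bar v_i)\cap\cl\bigl(B'w_0w_N(\bar v_j)_{j\neq i}\bigr).\]
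The right side contains $u_i$ by Proposition \ref{SumProp}(2). By Fact \ref{Adler}, $\bar v_i$ is independent from $w_N(\bar v_j)_{j\neq i}$ over $B'$, and adding $w_0$ lowers its dimension by at most one. By additivity, every tuple from the right side has dimension at most one over $B'$. This proves the claim.

Let $D=B'w_NC_1\dots C_N$. The set $Df$ fixes $[w_0]_{B'}$, $[w_N]_{B'}$ and $[v]_{B'}$ for each $v$ in each $\bar v_j$. By the claim it fixes each $[u_i]_{B'}$, and so $e_i\in\cl^+(Df)$ by Lemma \ref{Hull}. But then
\[m+1\leq\sum_id^+(e_i/C_i)=d^+(e_1\dots e_N/D)\leq d^+(f/D)\leq m.\qedhere\]
\end{proof}

\section{Regular types in expansions}

A \textit{coded tuple} over a closed set $B$ is a tuple $x$ of realizations of $p$ together with a code over $B$ for each entry. We write $e_x$ for the tuple of codes. For coded tuples $x$ and $y$ we have
\begin{equation}\label{Ineq}
d^+(e_x/Be_y)\leq m\cdot d(x/By).
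\end{equation}
Indeed, choose a subtuple $x'$ of $x$ with $d(x/By)$ entries such that $x\subseteq\cl(Bx'y)$. By Proposition \ref{KeyProp}, $e_x\subseteq\cl^+(Be_{x'}e_y)$, and each code has dimension at most $m$.

We call $x$ \textit{full} if $d^+(e_x/B)=m\cdot d(x/B)$. By additivity and (\ref{Ineq}), equality holds in (\ref{Ineq}) for any two subtuples of a full tuple. Full tuples take the place of the conjugates of maximal rank in the finite rank argument.

\begin{lemma}\label{FullLemma}
Let $a$ be a tuple of realizations of $p$, and let $A\subseteq A_1\subseteq\M^{eq}$. There are a closed $B\supseteq A_1$ and a full coded tuple $a'$ over $B$ such that $a'\equiv_{A_1}a$ and $a'$ is free from $B$ over $A_1$.
\end{lemma}
\begin{proof}
Reorder $a$ so that $d(a_1\dots a_k/A_1)=k=d(a/A_1)$. By Proposition \ref{MaxProp}, there are a closed $M\supseteq A_1$ and pairs $(u_i,e_i)$ for $1\leq i\leq k$, independent over $M$ in $T^+$, such that $e_i$ is a code for $u_i$ over $M$ and $d^+(e_i/M)=m$.

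Work in $T$. By the independence theorem over $A$, successively choose $a_i'\ind_AM\bar ua'_{<i}$ with $a'_{\leq i}\equiv_{A_1}a_{\leq i}$ and $u_ia'_i\equiv_Au^*w^*$. Then choose $b_i$ with $b_iu_ia_i'\equiv_A(c^*v^*)u^*w^*$, independent from everything else over $Au_ia'_i$. The triples $b_iu_ia'_i$ are independent from each other and from $M$ over $A$, and $b_i\ind_Au_i$. So $\bar b\ind_M\bar u$. By Lemma \ref{Lift}, after moving the $b_i$ and $a'_i$ over $M\bar u$ in $T$, we may assume that $\bar b\ind^+_M\bar u\bar e$.

Put $B=\acl^+(M\bar b)$, and extend $a'_1\dots a'_k$ to $a'\equiv_{A_1}a$. For $i\leq k$ we have $[a'_i]_B=[u_i]_B$, so $e_i$ is a code for $a'_i$ over $B$. Moreover $d(a'/B)=d(\bar u/B)=k$ by Fact \ref{Adler}, and $d^+(\bar e/B)=mk$. Enlarge $B$ independently from $a'\bar e$ so that the remaining entries of $a'$ have codes. By (\ref{Ineq}), $a'$ is full.
\end{proof}

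\begin{lemma}\label{MeetTransfer}
Let $x,y$ be subtuples of a full tuple over $B$, and let $z$ be a common subtuple of $x$ and $y$ with $\cl(Bx)\cap\cl(By)=\cl(Bz)$. Then $\cl^+(Be_x)\cap\cl^+(Be_y)=\cl^+(Be_z)$.
\end{lemma}
\begin{proof}
Let $g\in\cl^+(Be_x)\cap\cl^+(Be_y)$. Consider the coded tuples $x'$, of the same length as $x$, such that $x'xy$ is full and $g\in\cl^+(Be_{x'})$. The tuple $x$ is one of them. Choose one with $d(x'/Bxy)$ as large as possible.

Let $x''$, with its codes, be the image of $x'$ under an automorphism of $(\M^+)^{eq}$ over $\acl^+(Be_xg)$, chosen so that $e_{x''}\ind^+_{Be_xg}e_y$. Then $g\in\cl^+(Be_{x''})$. The automorphism preserves $\cl(Bx)$, so $d(x''/Bx)=d(x'/Bx)$. Therefore
\begin{align*}
d^+(e_{x''}/Be_xe_y)&=d^+(e_{x'}/Be_x)=m\cdot d(x'/Bx)\\
&\geq m\cdot d(x''/Bxy)\geq d^+(e_{x''}/Be_xe_y),
\end{align*}
and equality holds throughout. So $x''xy$ is full and $d(x''/Bxy)=d(x'/Bx)$. By maximality, $d(x'/Bx)=d(x'/Bxy)$. Exchanging $x$ and $y$ in this argument gives $d(x'/By)=d(x'/Bxy)$.

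By Lemma \ref{CbLemma}, $\Cb(x'/Bxy)\subseteq\cl(Bx)\cap\cl(By)=\cl(Bz)$, so $x'$ is free from $xy$ over $Bz$. Since $x'xy$ is full, $e_{x'}$ is free from $e_xe_y$ over $Be_z$ in $T^+$. Hence
\[g\in\cl^+(Be_ze_{x'})\cap\cl^+(Be_xe_y)=\cl^+(Be_z).\]
The other inclusion is clear.
\end{proof}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{ThmC}]
Apply Lemma \ref{FullLemma} to $a=(a_1,\dots,a_r)$, and let $e_i$ be the code of $a'_i$. Then $d^+(e_I/B)=m\cdot d(a'_I/B)=m\cdot d(a_I/A_1)$, which is 1. By Lemma \ref{MeetLemma}, the hypothesis of 2 holds for $a'$ over $B$, and Lemma \ref{MeetTransfer} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmB} and \ref{ThmA}]
Let $p$ be an $n$-ample regular type of $T$. It is non-trivial by Lemma \ref{Nontrivial}, so Theorem \ref{ThmC} applies to the concatenation of an $n$-ample configuration of its realizations. Conditions 1 and 2 of Definition \ref{AmpleDef} compare dimensions of subtuples, so they are preserved by part 1 of the theorem. Condition 3 is preserved by part 2. Thus $T^+$ is $n$-ample at level $\alpha$, and by Proposition \ref{RegProp} it has an $n$-ample regular type. Theorem \ref{ThmA} follows by Remark \ref{StableRmk}.
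\end{proof}

Combining Theorem \ref{ThmB} with Proposition \ref{RegProp} and the last claim of Lemma \ref{Tighten}, we obtain:

\begin{cor}
Let $T^+$ be a countable supersimple theory which is not $n$-ample, and let $T$ be a reduct. Then no regular type of $T$ is $n$-ample. If $T$ has finite rank, then $T$ is not $n$-ample, whatever the rank of $T^+$.
\end{cor}

In particular, a structure with a regular type that is not locally modular, such as one of Hrushovski's $\omega$-stable generic structures, has no one-based supersimple expansion in a countable language. Likewise, no $2$-ample regular type can be produced by taking a reduct of a countable CM-trivial supersimple theory.

Countability of the language was used only in Proposition \ref{MaxProp}, since our sums have countably many terms. We do not know whether it can be removed from Theorem \ref{ThmB}.

\section{References}
\noindent[A] Adler, Hans. Explanation of Independence. arXiv preprint math/0511616 (2005).

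\medskip\noindent[B] Buechler, Steven. Maximal Chains in the Fundamental Order. \textit{The Journal of Symbolic Logic}, vol. 51, no. 2, 1986, pp. 323--26.

\medskip\noindent[BPW] Buechler, Steven, Anand Pillay and Frank Wagner. Supersimple theories. \textit{Journal of the American Mathematical Society}, vol. 14, 2001, pp. 109--24.

\medskip\noindent[E1] Evans, David. Ample dividing. \textit{The Journal of Symbolic Logic}, vol. 68, no. 4, 2003, pp. 1385--1402.

\medskip\noindent[E2] Evans, David. Trivial stable structures with non-trivial reducts. \textit{Journal of the London Mathematical Society}, vol. 72, no. 2, 2005, pp. 351--63.

\medskip\noindent[H] Hrushovski, Ehud. A new strongly minimal set. \textit{Annals of Pure and Applied Logic}, vol. 62, 1993, pp. 147--66.

\medskip\noindent[L] Lange, Michael. Lascar Rank in Expansions. arXiv preprint 2609.14698 (2026).

\medskip\noindent[N] N\"ubling, Herwig. Reducts of stable, CM-trivial theories. \textit{The Journal of Symbolic Logic}, vol. 70, no. 4, 2005, pp. 1025--36.

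\medskip\noindent[PW] Palac\'in, Daniel and Frank Wagner. Ample thoughts. \textit{The Journal of Symbolic Logic}, vol. 78, 2013, pp. 489--510.

\medskip\noindent[P1] Pillay, Anand. \textit{Geometric Stability Theory}. Oxford Logic Guides, vol. 32. Oxford University Press, 1996.

\medskip\noindent[P2] Pillay, Anand. A note on CM-triviality and the geometry of forking. \textit{The Journal of Symbolic Logic}, vol. 65, 2000, pp. 474--80.

\medskip\noindent[W1] Wagner, Frank. \textit{Simple Theories}. Mathematics and its Applications, vol. 503. Kluwer Academic Publishers, 2000.

\medskip\noindent[W2] Wagner, Frank. Plus ultra. \textit{Journal of Mathematical Logic}, vol. 15, 2015.

\end{document}
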